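\documentclass{amsart}
\usepackage{mathrsfs,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\para#1{\vskip .4\baselineskip\noindent{\bf #1}}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\var}{\mathrm{var}}

\begin{document}
\title[Sharp Averaging Rates for Fast-Slow Systems with FBm]{Sharp Averaging Rates and Fluctuations for Mixed Fast-Slow Systems Driven by Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fast-slow systems whose slow equation is driven by a fractional Brownian motion (fBm) of Hurst index $H\in(\frac12,1)$ and whose fast equation is driven by an independent Brownian motion. Every coefficient may depend on both variables and grow linearly, and the fast noise may be degenerate. We prove that the slow component converges to the averaged solution in mean square at the rate $\ve^{H-1/2}$, and at the rate $\ve^{1/2}$ when the coefficient of the fBm does not depend on the fast variable. We also identify the limit law of the rescaled error, which shows that both rates are optimal. Unbounded coefficients are handled by splitting the fBm into a forward and a backward part.
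\end{abstract}
\maketitle

\section{Introduction}\label{s1}

A fractional Brownian motion (fBm) of Hurst index $H\in(0,1)$ is a centred Gaussian process, started at zero, whose increments over an interval of length $t$ have variance $t^{2H}$. In the vector-valued case the components are independent. It is the standard model of a noise with long memory \cite{MVN}. When $H>\frac12$ its paths can serve as integrators in the sense of Young. Equations containing both such an integral and an It\^o integral were solved by Guerra and Nualart \cite{GN}, building on \cite{NR}.

Fix $H\in(\frac12,1)$ and $T>0$. Let $B=B^H$ be an $m$-dimensional fBm and $W$ an independent multidimensional Brownian motion (Bm). For $0<\ve\le1$ we consider on $[0,T]$ the system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
dX^\ve_t=b_1(t,X^\ve_t,Y^\ve_t)\,dt+\sigma_1(t,X^\ve_t,Y^\ve_t)\,dB_t,& X^\ve_0=x_0\in\R^{d_1},\\[3pt]
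dY^\ve_t=\frac1\ve b_2(X^\ve_t,Y^\ve_t)\,dt+\frac1{\sqrt\ve}\sigma_2(X^\ve_t,Y^\ve_t)\,dW_t,& Y^\ve_0=y_0\in\R^{d_2}.
\end{array}\right.
\end{equation}
Write $z=(x,y)$. In the assumptions below, $L>0$ and $\beta,\gamma\in(0,1]$ are constants with $\min\{\beta,\frac\gamma2\}>1-H$, and matrices carry the Hilbert--Schmidt norm.
\begin{description}
\item[(A1)] The function $\sigma_1$ is continuously differentiable in $z$, and
\begin{gather*}
|\nabla\sigma_1(t,z)|\le L,\qquad |\nabla\sigma_1(t,z)-\nabla\sigma_1(t,z')|\le L|z-z'|^\gamma,\\
|\sigma_1(t,z)-\sigma_1(s,z)|+|\nabla\sigma_1(t,z)-\nabla\sigma_1(s,z)|\le L|t-s|^\beta.
\end{gather*}
\item[(A2)] The functions $b_1,b_2,\sigma_2$ are $L$-Lipschitz in $z$, and $|b_1(t,z)-b_1(s,z)|\le L|t-s|^\beta$.
\item[(A3)] There is $\beta_1>0$ such that, for all $x,y,y'$,
\[
2\langle y-y',b_2(x,y)-b_2(x,y')\rangle+|\sigma_2(x,y)-\sigma_2(x,y')|^2\le-\beta_1|y-y'|^2 .
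\]
\end{description}
Under (A2) and (A3) the frozen equation
\begin{equation}\label{frozen}
d\sY_t=b_2(x,\sY_t)\,dt+\sigma_2(x,\sY_t)\,dW_t
\end{equation}
has a unique invariant probability measure $\mu^x$ (see Appendix A). We put $\bar f(t,x)=\int f(t,x,y)\,\mu^x(dy)$. The averaged equation is
\begin{equation}\label{ave}
d\bar X_t=\bar b_1(t,\bar X_t)\,dt+\bar\sigma_1(t,\bar X_t)\,dB_t,\qquad \bar X_0=x_0 .
\end{equation}
The last assumption places \eqref{ave} within the classical theory.
\begin{description}
\item[(A4)] The function $\bar\sigma_1(t,\cdot)$ has a $\gamma$-H\"older gradient, uniformly in $t$.
\end{description}
It follows from (A1)--(A3) if $\sigma_1$ does not depend on $y$, or if $b_2,\sigma_2$ do not depend on $x$, or if $b_2,\sigma_2$ have $\gamma$-H\"older gradients (Lemma \ref{lreg}).

Let $p_*$ be the supremum of the $p\ge2$ for which there are $c,C>0$ with
\begin{equation}\label{pstar}
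2\langle y,b_2(x,y)\rangle+(p-1)|\sigma_2(x,y)|^2\le-c|y|^2+C(1+|x|^2)\quad\text{for all }x,y.
\end{equation}
By (A3) with $y'=0$ and linear growth, \eqref{pstar} holds for $p=2$, and hence for slightly larger $p$. So we always have $p_*>2$. If $|\sigma_2(x,y)|\le C(1+|x|)$, then $p_*=\infty$. Finally, set
\[
\kappa=\begin{cases}\frac12&\text{if $\sigma_1$ does not depend on $y$,}\\ H-\frac12&\text{otherwise.}\end{cases}
\]
We write $\|\cdot\|_{C^\alpha}$ for the $\alpha$-H\"older norm on $[0,T]$. The letters $c,C$ denote positive constants that vary from line to line and never depend on $\ve$.

\begin{thm}\label{thm1}
Suppose that {\rm (A1)--(A4)} hold, and let $2\le p<p_*$.
\begin{enumerate}
\item[(i)] For all $\ve\in(0,1]$,
\[
\E\Big[\sup_{t\in[0,T]}|X^\ve_t-\bar X_t|^p\Big]\le C\ve^{\kappa p}.
\]
\item[(ii)] If $0<\alpha<H$, $0<\kappa'\le\kappa$ and $\kappa'<\kappa+\frac12-\alpha-\frac1{p_*}$, then
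\[
\E\big[\|X^\ve-\bar X\|_{C^\alpha}^p\big]\le C\ve^{\kappa'p}.
\]
In particular one may take $\kappa'=\kappa$ whenever $\alpha<\frac12-\frac1{p_*}$.
\item[(iii)] If $\sigma_1$ does not depend on $y$ and $b_1$ is bounded, then {\rm (i)} and {\rm (ii)} hold with $p_*$ replaced by $\infty$.
\end{enumerate}
\end{thm}

To describe the error more precisely, let $g=b_1-\bar b_1$ if $\kappa=\frac12$, and $g=\sigma_1-\bar\sigma_1$ otherwise. Let $(\sY^x_u)_{u\in\R}$ be a stationary version of \eqref{frozen}. With $h=\kappa+\frac12$, define
\begin{equation}\label{Sigma}
\Sigma(t,x)=h(2h-1)\int_\R\E\big[g(t,x,\sY^x_0)\,g(t,x,\sY^x_u)^\top\big]\,|u|^{2h-2}\,du .
\end{equation}

\begin{thm}\label{thm2}
Suppose that {\rm (A1)--(A4)} hold and that $\bar b_1(t,\cdot)$ is continuously differentiable for each $t$. Then $(B,\ve^{-\kappa}(X^\ve-\bar X))$ converges in law, in the uniform topology, to $(B,U)$, where $U_0=0$ and
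\begin{equation}\label{limit}
dU_t=\nabla\bar b_1(t,\bar X_t)U_t\,dt+\nabla\bar\sigma_1(t,\bar X_t)U_t\,dB_t+\Sigma^{1/2}(t,\bar X_t)\,d\hat W_t .
\end{equation}
Here $\hat W$ is a Bm independent of $B$. Moreover,
\begin{equation}\label{exact}
\lim_{\ve\to0}\ve^{-2\kappa}\,\E\Big[\sup_{t\in[0,T]}|X^\ve_t-\bar X_t|^2\Big]=\E\Big[\sup_{t\in[0,T]}|U_t|^2\Big].
\end{equation}
\end{thm}

\begin{rem}{\rm
Pei, Inahama and Xu \cite[Theorem 1.1]{PIX} assume (A1)--(A3), with $\sigma_1$ independent of $y$ and with $b_1$ bounded and Lipschitz in $t$. They prove that $\E[\|X^\ve-\bar X\|^2_{\alpha,\infty}]\to0$, where $1-H<\alpha<\min\{\frac12,\beta,\frac\gamma2\}$ and
\[
\|f\|_{\alpha,\infty}=\sup_{t\in[0,T]}\Big(|f_t|+\int_0^t\frac{|f_t-f_s|}{(t-s)^{1+\alpha}}\,ds\Big).
\]
This norm is dominated by $\|\cdot\|_{C^{\alpha'}}$ for any $\alpha'>\alpha$. Hence, under exactly their hypotheses, Theorem \ref{thm1}(iii) gives
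\[
\E\big[\|X^\ve-\bar X\|^p_{\alpha,\infty}\big]\le C\ve^{p/2}\qquad\text{for all }p\ge2,\ \alpha<\tfrac12 .
\]
Since $1-\alpha-1/p_*>0$, part (ii) shows that their conclusion also holds, with a rate, for unbounded $b_1$.}
\end{rem}

\begin{rem}{\rm
Both values of $\kappa$ are optimal. The limit in \eqref{exact} is positive unless $\Sigma(t,\bar X_t)$ vanishes identically, and $\Sigma$ is continuous. So the limit is positive if $\Sigma(0,x_0)\ne0$. For $\kappa=\frac12$ this happens when $b_1=\sin y$, $b_2=-y$ and $\sigma_2=1$. For $\kappa=H-\frac12$, the identity $|u|^{2H-2}=c\int_0^\infty\ell^{2H-4}(\ell-|u|)_+\,d\ell$ gives
\[
\operatorname{tr}\Sigma(t,x)=c\int_0^\infty\ell^{2H-4}\,\E\Big[\Big|\int_0^\ell g(t,x,\sY^x_u)\,du\Big|^2\Big]d\ell .
\]
Thus, in the setting of Theorem \ref{thm2}, the error is of exact order $\ve^{H-1/2}$ as soon as $\sigma_1(0,x_0,\cdot)$ is not $\mu^{x_0}$-almost surely constant.}
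\end{rem}

Stochastic averaging originates with Khasminskii \cite{Kh}, whose time discretisation underlies \cite{PIX}. For $\sigma_1$ independent of $y$, W.~Xu \cite{Xu} obtained $L^p$ convergence in H\"older norms, allowing a locally Lipschitz fast drift. The closest result on rates is due to He, Mao, Sun and Xie \cite[Theorem 2.5]{HMSX}. They prove the rate $\ve^{1/2}$ for autonomous $C^1$ coefficients when $\sigma_1$ is bounded and independent of $y$, $\sigma_2$ is bounded and uniformly elliptic, and $b_2(\cdot,0)$ is bounded. That theorem is a special case of Theorem \ref{thm1}, with $p_*=\infty$.

When $\sigma_1$ depends on $y$, Hairer and Li \cite{HL} proved convergence in probability for a fast diffusion on a compact manifold. The scale $\ve^{H-1/2}$ appears in their later work \cite{HL2}. Li, Piernot, Sobczak and Ying \cite{LPSY} found the fluctuations on this scale for a fast process that does not depend on the slow one. Yang and Xu \cite{YX} allow such feedback and study fluctuations of order $\ve^{1/2}$, with either a small fBm or $\sigma_1$ independent of $y$; see also \cite{BGS} for small noise. To our knowledge, neither the sharp rate nor the limit law was known for the fully coupled system \eqref{sys}. The rate $\ve^{1/2}$ also appears to be new for unbounded $\sigma_1$.

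Two difficulties have to be overcome. The first is to estimate integrals of a rapidly oscillating process against $B$ without losing a power of $\ve$. We use the frozen integrals and the splitting of $B$ introduced in \cite{HL}, L\^e's stochastic sewing argument \cite{Le} in conditional norms as in \cite{FHL}, and a truncated form of Gordin's martingale decomposition \cite{Go}.

The second is the stability of \eqref{ave}. As in \cite{HMSX}, we view the error as the solution of a linear Young equation. For unbounded $\bar\sigma_1$, however, the usual pathwise bound on that equation is doubly exponential in the H\"older norm of $B$, and is not integrable. In \cite{PIX} this is avoided by a stopping time, at the cost of the rate. We prove instead that the path driving the linearised equation has Gaussian tails (Lemma \ref{ltail}). The tool is a decomposition of fBm modelled on the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. Tail estimates for fractional equations with smooth vector fields are studied in \cite{BGW}.

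Section \ref{s2} collects estimates for integrals against fBm. Section \ref{s3} treats existence, uniqueness and stability, and Section \ref{s4} proves the two theorems. The frozen equation and one covariance computation are left to the appendices.

\section{Preliminaries}\label{s2}

For a path $f$ we write $f_{s,t}=f_t-f_s$. We denote by $[f]_{\eta,J}$ and $|f|_{q,J}$ its $\eta$-H\"older and $q$-variation seminorms on an interval $J$, and we omit $J$ when it is the whole domain. Fix exponents with
\[
\max\{\tfrac12,2H-1\}<\eta<H,\qquad q>2,\qquad 1-\eta<\theta<\theta':=\min\{\beta,\gamma/q\}.
\]
This is possible with $\eta$ as close to $H$ as we wish. Put $\|f\|_\var=\sup|f|+|f|_q$. For $\lambda\ge1$, the symbol $\cE(\lambda)$ stands for $\exp(C\lambda^{1/\eta})$, where $C$ may vary from line to line. Since $1/\eta<2$, the variable $\cE(\Lambda)$ has all moments if $\Lambda$ has Gaussian tails.

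We use the Young--Lo\`eve inequality \cite[Chapter 6]{FV} in the form
\begin{equation}\label{young}
\Big|\int_s^tf_r\,dw_r\Big|\le C[w]_{\eta,[s,t]}(t-s)^\eta\big(|f_s|+|f|_{1/\theta,[s,t]}\big).
\end{equation}
Note that $|f|_{1/\theta}\le|f|_q$.

\begin{lem}\label{lgron}
Let $D$ and $z$ be continuous paths of finite $q$-variation on $[0,T']$, where $T'\le T$. Suppose that, for some $\lambda\ge1$, $k\ge0$ and all $s<t$,
\[
|D_{s,t}-z_{s,t}|\le\lambda(t-s)^\eta\big(k+|D_s|+|D|_{q,[s,t]}\big).
\]
Then $\|D\|_\var+[D-z]_\eta\le\cE(\lambda)(k+|D_0|+|z|_q)$.
\end{lem}
\para{Proof:} Let $J$ be an interval with left endpoint $s$ and length at most $(4\lambda)^{-1/\eta}$. Since $q\eta>1$, we have $|D|_{q,J}\le|z|_q+\frac14(k+|D_s|+2|D|_{q,J})$. Hence $|D|_{q,J}\le2|z|_q+\frac12(k+|D_s|)$. Iterating over $C\lambda^{1/\eta}$ such intervals bounds $\|D\|_\var$, and the hypothesis then bounds $[D-z]_\eta$. \qed

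\medskip
The solutions of \eqref{sys} and \eqref{ave} are functionals of $(B,W)$, so we may choose how to realise $B$. For a suitable $c_H>0$ let
\[
I_-f(u)=c_H\int_u^\infty f(r)(r-u)^{H-\frac32}dr,\qquad I_+f(u)=c_H\int_{-\infty}^uf(r)(u-r)^{H-\frac32}dr .
\]
Following \cite{MVN}, we take $B_{s,t}=\int_\R I_-\one_{[s,t]}\,dV$, where $V$ is a two-sided $m$-dimensional Bm independent of $W$. Let $\F_t$ be generated by the increments of $V$ and $W$ up to time $t$, with the usual augmentation, and put
\[
\G_t=\F_t\vee\sigma(W),\qquad \HH_t=\F_t\vee\sigma(V).
\]
Then $W$ is an $\{\HH_t\}$-Bm. Let $\|\cdot\|_p$ be the norm of $L^p(\Omega)$, and for $p\ge2$ and $u\in[0,T]$ set
\[
\|\xi\|_{p|u}=\big\|\E[|\xi|^2\mid\HH_u]^{1/2}\big\|_p .
\]
This norm is nondecreasing in $u$, equals $\|\xi\|_p$ for $u=T$, and dominates both $\|\xi\|_2$ and $\|\E[\xi\mid\HH_u]\|_p$.

As in \cite{HL}, for $t\ge s$ we split
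\begin{equation}\label{split}
B_{s,t}=\int_s^t\phi^s_r\,dr+\tilde B^s_t,\qquad \phi^s_r=c_H\int_{-\infty}^s(r-u)^{H-\frac32}dV_u .
\end{equation}
Here $\phi^s$ is $\F_s$-measurable, and $\tilde B^s$ depends only on the increments of $V$ after $s$. With $a=H-\eta$, define
\[
M_t=1+[B]_{\eta,[0,t]}+\sup_{0\le s\le t,\ u<s}\frac{|V_{u,s}|}{(s-u)^{\frac12-a}+(s-u)^{\frac12+a}} .
\]
This process is adapted and nondecreasing, and $M_T$ has Gaussian tails by Fernique's theorem. Integration by parts gives $\phi^s_r=c_H(\frac32-H)\int_{-\infty}^s(r-u)^{H-\frac52}V_{u,s}\,du$. Since $a<1-H$, for $0\le s<r\le T$ we obtain
\begin{equation}\label{phi}
\|\phi^s_r\|_p\le C(r-s)^{H-1},\qquad|\phi^s_r|\le CM_s(r-s)^{\eta-1}.
\end{equation}

\begin{lem}\label{lgauss}
Let $v$ be a $\G_s$-measurable process with $\theta$-H\"older paths on $[s,t]$. Let $u\in[0,T]$ and $2\le p<p'$. Then
\begin{equation}\label{g1}
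\Big\|\int_s^tv_r\,dB_r\Big\|_{p|u}\le C(t-s)^H\sup_r\|v_r\|_{p'|u}.
\end{equation}
If $v=0$ on $\{M_s>R\}$, where $R\ge1$, then also
\begin{equation}\label{g2}
\Big\|\int_s^tv_r\,dB_r\Big\|_{p|u}\le CR(t-s)^\eta\sup_r\|v_r\|_{p|u}.
\end{equation}
\end{lem}
\para{Proof:} Since $\phi^s$ is $\HH_0$-measurable, the term $\int_s^t v_r\phi^s_r\,dr$ obeys both bounds by \eqref{phi} and the inequalities of Minkowski and H\"older.

For $G=\int_s^tv_r\,d\tilde B^s_r$, divide the noise into three independent parts. Let $\omega_2$ be the increments of $V$ after $s$, let $\omega_3$ be those of $W$ after $u$, and let $\omega_1$ be the rest. For fixed $(\omega_1,\omega_3)$ the path $v$ is deterministic and $G$ is a centred Gaussian vector. Its variance is at most that of the corresponding integral against $B$, hence at most
\[
H(2H-1)\int_s^t\!\!\int_s^t|v_r||v_{r'}||r-r'|^{2H-2}dr\,dr'\le C(t-s)^{2H-1}\int_s^t|v_r|^2dr .
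\]
By Minkowski's inequality,
\[
\big\|\|G\|_{L^2(\omega_3)}\big\|_{L^p(\omega_2)}\le\big\|\|G\|_{L^p(\omega_2)}\big\|_{L^2(\omega_3)}
\le C(t-s)^{H-\frac12}\Big(\int_s^t\|v_r\|^2_{L^2(\omega_3)}dr\Big)^{\frac12}.
\]
Taking the norm in $L^p(\omega_1)$ gives $\|G\|_{p|u}\le C(t-s)^H\sup_r\|v_r\|_{p|u}$. \qed

\medskip
The next lemma is the forward--backward decomposition. Its constants do not involve the regularity of the integrand.

\begin{lem}\label{lfb}
There are fBm's $B^+$ and $B^-$ of index $H$ with
\[
B^++B^-=2\sin(\pi H)\,B
\]
and with the following property. Let $f$ be a bounded process with $\theta$-H\"older paths on $[0,T']$, where $T'\le T$. If each $f_r$ is a function of the increments of $B$ on $[0,r]$, then
\[
\PP\Big(\Big[\int_0^\cdot f_r\,dB^+_r\Big]_\eta>\lambda\Big)\le Ce^{-c\lambda^2},\qquad\lambda>0 .
\]
If each $f_r$ is a function of the increments of $B$ on $[r,T']$, the same bound holds with $B^-$ in place of $B^+$. The constants depend on $f$ only through a bound on $|f|$, and do not depend on $T'$.
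\end{lem}
\para{Proof:} The operators $I_\pm$ are Fourier multipliers with symbols
\[
c_H\Gamma(H-\tfrac12)\,|\xi|^{\frac12-H}\exp\big(\mp\tfrac{i\pi}2(H-\tfrac12)\operatorname{sgn}\xi\big).
\]
Let $\mathcal R$ be the multiplier with symbol $\exp(i\pi(H-\frac12)\operatorname{sgn}\xi)$. It is an orthogonal operator on real $L^2(\R)$, and
\[
\mathcal RI_+=I_-,\qquad \mathcal R+\mathcal R^{-1}=2\sin(\pi H).
\]
Define a two-sided Bm $V'$ by $\int\psi\,dV'=\int\mathcal R\psi\,dV$, and set
\[
B^+_{s,t}=\int I_+\one_{[s,t]}\,dV,\qquad B^-_{s,t}=\int I_-\one_{[s,t]}\,dV' .
\]
Both are fBm's. Their sum has increments $\int(\mathcal R^{-1}+\mathcal R)I_-\one_{[s,t]}\,dV=2\sin(\pi H)B_{s,t}$. Also $B_{s,t}=\int I_+\one_{[s,t]}\,dV'$. Thus time reversal turns the relations between $(V,B,B^+)$ into those between $(V',B,B^-)$, and it suffices to prove the forward bound.

In the forward case $f$ is adapted to the increments of $V$. For a partition $(t_i)$ of $[s,t]$,
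\[
\sum_if_{t_i}B^+_{t_i,t_{i+1}}=\int_s^\infty\sum_if_{t_i}\,I_+\one_{[t_i,t_{i+1}]}(u)\,dV_u .
\]
This is an It\^o integral, because $I_+\one_{[t_i,t_{i+1}]}$ vanishes before $t_i$. The kernel of $I_+$ is nonnegative, so the quadratic variation is at most $C\|I_+\one_{[s,t]}\|^2_{L^2}=C(t-s)^{2H}$. The exponential martingale inequality and refinement of the partition give
\[
\PP\Big(\Big|\int_s^tf_r\,dB^+_r\Big|>\lambda(t-s)^H\Big)\le Ce^{-c\lambda^2}.
\]
Since $\eta<H$, a union bound over dyadic intervals gives the assertion. \qed

\section{Existence, Uniqueness and Stability}\label{s3}

We assume (A1)--(A4) from now on. By Lemma \ref{lreg}, $\bar b_1$ and $\bar\sigma_1$ satisfy the conditions imposed on $b_1$ and $\sigma_1$, with a larger $L$.

Theorem 2.2 of \cite{GN} gives a unique strong solution of a mixed equation whose drift and Brownian coefficient are Lipschitz and whose fractional coefficient satisfies (A1). It therefore applies to \eqref{sys}. The paths of $Y^\ve$ are H\"older continuous of every order below $\frac12$, and those of $X^\ve$ are $\eta$-H\"older. By \cite{NR}, equation \eqref{ave} has a unique solution for every $\eta$-H\"older driving path, both forward and backward in time.

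In this section we abbreviate $b=\bar b_1$ and $\sigma=\bar\sigma_1$, and $\nabla\sigma\,dw$ denotes the matrix $\sum_j\nabla\sigma^{\cdot j}dw^j$. Let $x,\bar x$ be two continuous paths of finite $q$-variation, and put $F_r=\nabla\sigma(r,x_r)-\nabla\sigma(r,\bar x_r)$. Then
\[
|F|_{1/\theta'}\le C(1+|x|_q+|\bar x|_q),\qquad \sup|F|\le C\min\{1,\sup|x-\bar x|^\gamma\}.
\]
Moreover $|F|_{1/\theta}\le|F|_{1/\theta'}^{\theta/\theta'}(2\sup|F|)^{1-\theta/\theta'}$. With $\nu=\gamma(1-\theta/\theta')$, \eqref{young} therefore gives
\begin{equation}\label{interp}
\Big[\int_0^\cdot F_r\,dw_r\Big]_\eta\le C[w]_\eta\,(1+|x|_q+|\bar x|_q)\,\sup|x-\bar x|^\nu .
\end{equation}

\begin{lem}\label{lstab}
Let $T'\le T$, $\lambda\ge1$ and $[w]_\eta\le\lambda$. Let $x,z$ be continuous paths of finite $q$-variation on $[0,T']$, with $z_0=0$ and
\begin{equation}\label{pert}
x_t=x_0+z_t+\int_0^tb(r,x_r)\,dr+\int_0^t\sigma(r,x_r)\,dw_r ,
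\end{equation}
where $x_0$ is arbitrary.
\begin{enumerate}
\item[(a)] We have $\|x\|_\var+[x-z]_\eta\le\cE(\lambda)(1+|x_0|+|z|_q)$.
\item[(b)] Let $\bar x$ solve \eqref{pert} with $z=0$ and initial value $\bar x_0$. Suppose that $|\bar x_0|\le\exp(\lambda^{1/\eta})$ and $[\int_0^\cdot\nabla\sigma(r,\bar x_r)\,dw_r]_\eta\le\lambda$. Then
\[
\|x-\bar x\|_\var+[x-\bar x-z]_\eta\le\cE(\lambda)\big(|x_0-\bar x_0|+|z|_q\big).
\]
\end{enumerate}
\end{lem}
\para{Proof:} Part (a) follows from \eqref{young} and Lemma \ref{lgron} with $k=1$.

For (b), put $D=x-\bar x$ and $\mathfrak e=|x_0-\bar x_0|+|z|_q$. By (a) the left-hand side is at most $\cE(\lambda)(1+\mathfrak e)$. It therefore suffices to treat $\mathfrak e\le1/\cE(\lambda)$, with a constant of our choice in $\cE$. In particular we may assume $\mathfrak e\le1$, so that $\|x\|_\var+\|\bar x\|_\var\le\cE(\lambda)$. We have
\[
D_{s,t}-z_{s,t}=\int_s^t\big(b(r,x_r)-b(r,\bar x_r)\big)dr+\int_s^td\tilde A_r\,D_r,
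\]
where $\tilde A_t=\int_0^1\int_0^t\nabla\sigma(r,\bar x_r+uD_r)\,dw_r\,du$.

By \eqref{interp} there is $\rho=1/\cE(\lambda)$ such that $[\tilde A]_{\eta,[0,t]}\le\lambda+1$ whenever $\sup_{[0,t]}|D|\le\rho$. On such an interval $[0,t]$, \eqref{young} and Lemma \ref{lgron} with $k=0$ give the asserted estimate, with a factor $\cE_*=\cE(\lambda)$ that does not depend on $t$. If $\mathfrak e<\rho/\cE_*$, the continuous function $|D|$ can never reach $\rho$. The estimate then holds on $[0,T']$. \qed

\begin{lem}\label{ltail}
Let $A_t=\int_0^t\nabla\sigma(r,\bar X_r)\,dB_r$. Then $\PP([A]_\eta>\lambda)\le Ce^{-c\lambda^2}$ for all $\lambda>0$.
\end{lem}
\para{Proof:} Let $A^\pm=\int_0^\cdot\nabla\sigma(r,\bar X_r)\,dB^\pm_r$, so that $A^++A^-=2\sin(\pi H)A$. Lemma \ref{lfb} controls $A^+$. It does not apply to $A^-$, so we compare $\bar X$ with solutions that have deterministic terminal values.

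Let $\lambda\ge1$ and $\rho=\exp(-C_1\lambda^{1/\eta})$, where $C_1$ is chosen below. Put $n=\lceil T/\rho\rceil$, $t_j=jT/n$ and $\mathcal N=\{x\in\rho\mathbb Z^{d_1}:|x|\le1/\rho\}$. For $x\in\mathcal N$, let $X^{j,x}$ solve the differential equation in \eqref{ave} on $[0,t_j]$ with $X^{j,x}_{t_j}=x$. Set
\[
A^{j,x}=\int_0^\cdot\nabla\sigma(r,X^{j,x}_r)\,dB^-_r .
\]
Since $X^{j,x}_r$ is a function of the increments of $B$ on $[r,t_j]$, Lemma \ref{lfb} applies to $A^{j,x}$. Let $\Omega_\lambda$ be the event that the $\eta$-H\"older seminorms of $B$, $B^-$, $A^+$ and all the $A^{j,x}$ are at most $\lambda$. Because $1/\eta<2$,
\[
\PP(\Omega_\lambda^c)\le C\rho^{-2d_1-1}e^{-c\lambda^2}\le C'e^{-c\lambda^2/2}.
\]
We show that $[A]_\eta\le C_0\lambda$ on $\Omega_\lambda$, where $C_0=3/(2\sin\pi H)$. In the rest of the proof no constant depends on $C_1$ or $j$.

By Lemma \ref{lstab}(a), $\|\bar X\|_\var+[\bar X]_\eta\le\cE(\lambda)$. For large $C_1$, the $1/\theta$-variation of $\nabla\sigma(\cdot,\bar X)$ on $[t_{j-1},t_j]$ is thus at most $C\rho^\beta+C(\cE(\lambda)\rho^\eta)^\gamma\le C$. By \eqref{young},
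\[
[A]_{\eta,[t_{j-1},t_j]}\le C_2\lambda\qquad\text{for every }j.
\]

Suppose inductively that $[A]_{\eta,[0,t_{j-1}]}\le C_0\lambda$, which is trivial for $j=1$. Then $[A]_{\eta,[0,t_j]}\le(C_0+C_2)\lambda$. For large $C_1$ there is $x\in\mathcal N$ with $|x-\bar X_{t_j}|\le\sqrt{d_1}\,\rho$. Reversing time on $[0,t_j]$ preserves the form of the equation and all the seminorms. Lemma \ref{lstab}(b), with a constant multiple of $\lambda$ in place of $\lambda$, therefore gives $\|X^{j,x}-\bar X\|_\var\le\cE(\lambda)\rho$ on $[0,t_j]$. Then \eqref{interp} with $w=B^-$ gives
\[
[A^--A^{j,x}]_{\eta,[0,t_j]}\le\cE(\lambda)\rho^\nu\le1,
\]
once $C_1$ is large enough. Hence $[A^-]_{\eta,[0,t_j]}\le2\lambda$, and so $[A]_{\eta,[0,t_j]}\le C_0\lambda$. This closes the induction. \qed

\section{Proofs of the Main Results}\label{s4}

We write $(X,Y)$ for $(X^\ve,Y^\ve)$, and define
\[
Z^1_t=\int_0^t(b_1-\bar b_1)(r,X_r,Y_r)\,dr,\qquad Z^H_t=\int_0^t(\sigma_1-\bar\sigma_1)(r,X_r,Y_r)\,dB_r .
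\]
Then $X$ solves \eqref{pert} with $w=B$ and $z=Z:=Z^1+Z^H$. In view of Section \ref{s3}, the task is to estimate $Z$. Steps 1 and 2 give bounds on $(X,Y)$ that are uniform in $\ve$. Step 3 estimates $Z$, and Step 4 deduces Theorem \ref{thm1}. Steps 5 and 6 prove Theorem \ref{thm2}.

\para{Step 1: The auxiliary processes.}
For $u\in[0,T]$, let $Y^u$ solve the fast equation on $[u,T]$ with $X$ frozen at $X_u$ and with $Y^u_u=Y_u$. The process $Y^u$ is $\G_u$-measurable. Let $\tau$ be an $\{\F_t\}$-stopping time, possibly infinite, and put $\chi_t=\one_{\{t<\tau\}}$.

Stopping the local supermartingales of Lemma \ref{lerg} at $\tau$ gives two estimates for $s\le u\le r$:
\begin{align}
\|\chi_sY_s\|_p+\|\chi_sY^s_r\|_p&\le C\Big(1+\sup_{v\le s}\|\chi_vX_v\|_p\Big),&&2\le p<p_*,\label{ymom}\\
\|\chi_u(Y^s_r-Y^u_r)\|_{p|s}&\le C\sup_{s\le v\le u}\|\chi_vX_{s,v}\|_p,&&2\le p<\infty.\label{ydiff}
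\end{align}
For \eqref{ydiff}, apply the lemma on $[u,r]$ and then on $[s,u]$. This gives
\begin{align*}
\E[|Y^s_r-Y^u_r|^2\mid\HH_u]&\le|Y^s_u-Y_u|^2+C|X_{s,u}|^2,\\
\E[\chi_u|Y^s_u-Y_u|^2\mid\HH_s]&\le\frac C\ve\int_s^ue^{-c(u-v)/\ve}\,\E[\chi_v|X_{s,v}|^2\mid\HH_s]\,dv,
\end{align*}
and it remains to take norms in $L^{p/2}$.

Let $f$ be Lipschitz in $(x,y)$ and $\beta$-H\"older in $t$. Let either $w_t=t$ and $h=1$, or $w=B$ and $h=H$. In the first case Lemma \ref{lgauss} holds trivially, with $h$ in place of $H$. Put
\[
S_{s,t}=\int_s^tf(r,X_r,Y_r)\,dw_r,\qquad S^u_{s,t}=\int_s^tf(r,X_u,Y^u_r)\,dw_r\quad(u\le s\le t),
\]
and, for $s\le u\le t$, put $\Delta_{s,u,t}=S^u_{u,t}-S^s_{u,t}$. The integrand of $\Delta_{s,u,t}$ is $\G_u$-measurable, so Lemma \ref{lgauss} applies to it. We need the following form of the sewing argument of \cite{Le}.

\begin{lem}\label{lsew}
Let $p\ge2$, $\lambda_1>\frac12$ and $\lambda_2>1$. Suppose that, for all $s\le u\le t$ in an interval $J$,
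\[
\|\chi_u\Delta_{s,u,t}\|_p\le a_1(t-s)^{\lambda_1},\qquad\|\chi_u\Delta_{s,u,t}\|_{p|s}\le a_2(t-s)^{\lambda_2}.
\]
Then, for $s\le t$ in $J$,
\begin{align*}
\|\chi_t(S_{s,t}-S^s_{s,t})\|_{p|s}&\le Ca_2(t-s)^{\lambda_2},\\
\|\chi_t(S_{s,t}-S^s_{s,t})\|_p&\le Ca_1(t-s)^{\lambda_1}+Ca_2(t-s)^{\lambda_2}.
\end{align*}
\end{lem}
\para{Proof:} Let $(s_i)$ be the partition of $[s,t]$ into $2^n$ intervals of length $\ell$, with midpoints $u_i$. Put $S^{(n)}=\sum_iS^{s_i}_{s_i,s_{i+1}}$. On $\{t<\tau\}$,
\[
S^{(n+1)}-S^{(n)}=\sum_i\chi_{u_i}\Delta_{s_i,u_i,s_{i+1}} .
\]
The norm $\|\cdot\|_{p|s}$ of this sum is at most $2^na_2\ell^{\lambda_2}$. Its $i$-th term is $\HH_{s_{i+1}}$-measurable. Subtracting conditional expectations given $\HH_{s_i}$ and using Burkholder's inequality, we bound its $L^p$ norm by $C2^{n/2}a_1\ell^{\lambda_1}+2^na_2\ell^{\lambda_2}$. Both bounds are summable in $n$.

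By Fatou's lemma it remains to show that $S^{(n)}\to S_{s,t}$ in probability, for fixed $\ve$. Restrict to the event $\{M_{s_i}+|X_{s_i}|+|Y_{s_i}|\le R\}$, which lies in $\F_{s_i}$. There $Y^{s_i}_r-Y_{s_i}$ has $L^2$ norm at most $C_{\ve,R}(r-s_i)^{1/2}$. By \eqref{g2}, the difference $S^{s_i}_{s_i,s_{i+1}}-f(s_i,X_{s_i},Y_{s_i})w_{s_i,s_{i+1}}$ then has $L^2$ norm at most $C_{\ve,R}\,\ell^{\eta+\theta}$ on that event. Since $\eta+\theta>1$ and $R$ is arbitrary, $S^{(n)}$ has the same limit in probability as the Riemann sums of $S_{s,t}$. \qed

\para{Step 2: A priori estimates.}
\begin{lem}\label{lapr}
For $2\le p<p_*$ we have $\|X_{s,t}\|_p\le C(t-s)^\eta$ and $\|Y_s\|_p+\|Y^s_t\|_p\le C$.
\end{lem}
\para{Proof:} For $R,N\ge1$ let $\tau$ be the infimum of the times $t$ at which $M_t>R$ or $[(X,Y)]_{\theta,[0,t]}>N$, with $\inf\emptyset=\infty$. For an interval $J=[s_0,s_0+\ell]$, put
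\[
\Gamma_t=1+\sup_{v\le t}\|\chi_vX_v\|_p,\qquad\Theta=\sup_{s<t\text{ in }J}\frac{\|\chi_tX_{s,t}\|_p}{(t-s)^\eta}.
\]
These quantities are finite by \eqref{young}, and $\Gamma_{s_0+\ell}\le\Gamma_{s_0}+\ell^\eta\Theta$.

Take $f=b_1$ with $w_t=t$, or $f=\sigma_1$ with $w=B$. By \eqref{g2}, \eqref{ymom} and \eqref{ydiff}, for $s\le u\le t$ in $J$,
\begin{gather*}
\|\chi_sS^s_{s,t}\|_p+\|\chi_u\Delta_{s,u,t}\|_p\le CR\,\Gamma_{s_0+\ell}\,(t-s)^\eta,\\
\|\chi_u\Delta_{s,u,t}\|_{p|s}\le CR\,\Theta\,(t-s)^{2\eta}.
\end{gather*}
Lemma \ref{lsew} yields $\Theta\le C_3R\,\Gamma_{s_0}+C_3R\,\ell^\eta\Theta$, where $C_3$ does not depend on $\ve,R,N$. If $C_3R\ell^\eta\le\frac12$, we get $\Theta\le2C_3R\,\Gamma_{s_0}$ and $\Gamma_{s_0+\ell}\le2\Gamma_{s_0}$. Iterating over $CR^{1/\eta}$ intervals and letting $N\to\infty$ gives
\[
\|\one_{\{M_T\le R\}}X_{s,t}\|_p\le\cE(R)(t-s)^\eta .
\]
Apply this with some $p'\in(p,p_*)$ in place of $p$. By H\"older's inequality,
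\[
\|X_{s,t}\|_p\le(t-s)^\eta\sum_{R=1}^\infty\cE(R)\,\PP(M_T>R-1)^{\frac1p-\frac1{p'}}\le C(t-s)^\eta .
\]
The remaining bounds follow from \eqref{ymom} with $\tau=\infty$. \qed

\para{Step 3: The estimate for $Z$.}
From now on $\tau=\infty$. We take $f=b_1-\bar b_1$ if $h=1$, and $f=\sigma_1-\bar\sigma_1$ if $h=H$. Thus $S_{s,t}=Z^h_{s,t}$.

\begin{lem}\label{lloc}
Let $2\le p<p_*$. For $u\le s\le t$,
\begin{align}
\|Z^h_{s,t}\|_p&\le C(t-s)^h,\label{z1}\\
\|Z^h_{s,t}-S^u_{s,t}\|_{p|u}&\le C(t-s)^h(t-u)^\eta,\label{z2}\\
\|\E[Z^h_{s,t}\mid\HH_u]\|_p&\le C(t-s)^h\big(e^{-c(s-u)/\ve}+(t-u)^\eta\big).\label{z3}
\end{align}
In the situation of Theorem \ref{thm1}{\rm (iii)} these bounds hold for all $p\ge2$.
\end{lem}
\para{Proof:} Use \eqref{g1} with $p'\in(p,p_*)$, together with \eqref{ydiff} and Lemma \ref{lapr}. For $s\le v\le t$ they give
\[
\|S^s_{s,t}\|_p+\|\Delta_{s,v,t}\|_p\le C(t-s)^h,\qquad\|\Delta_{s,v,t}\|_{p|s}\le C(t-v)^h(v-s)^\eta .
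\]
Lemma \ref{lsew} gives \eqref{z1}, and also \eqref{z2} for $u=s$. The general case of \eqref{z2} follows from $S^s_{s,t}-S^u_{s,t}=\Delta_{u,s,t}$.

Given $\HH_u$, the path $w$ is deterministic and the integrand of $S^u_{s,t}$ is $\theta$-H\"older as an $L^2$-valued function. Hence
\[
\E[S^u_{s,t}\mid\HH_u]=\int_s^t\E[f(r,X_u,Y^u_r)\mid\HH_u]\,dw_r .
\]
The new integrand is $\F_u$-measurable. Since $\bar f=0$, \eqref{mix} bounds it by $Ce^{-c(r-u)/\ve}(1+|X_u|+|Y_u|)$. So \eqref{g1} gives
\begin{equation}\label{z4}
\|\E[S^u_{s,t}\mid\HH_u]\|_p\le C(t-s)^he^{-c(s-u)/\ve}.
\end{equation}
Together with \eqref{z2}, this proves \eqref{z3}.

In the situation of (iii) we have $Z^H=0$, and $f$ is bounded for $h=1$. So \eqref{z1} holds in $L^\infty$, and \eqref{z4} extends to every $p$, with a smaller $c$, by interpolation between $L^2$ and $L^\infty$. Lemma \ref{lstab}(a), with zero drift and $z=\int_0^\cdot b_1(r,X_r,Y_r)\,dr$, gives $[X]_\eta\le\cE(1+[B]_\eta)$. Thus $\|X_{s,t}\|_p\le C(t-s)^\eta$ for every $p$. Now \eqref{ydiff}, applied to $Y^u_r-Y^r_r=Y^u_r-Y_r$, gives \eqref{z2} directly, and \eqref{z3} follows. \qed

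\begin{lem}\label{lZ}
For $p$ as in Lemma \ref{lloc},
\[
\|Z^h_{s,t}\|_p\le C(t-s)^{\frac12}\min\{\ve,t-s\}^{h-\frac12}.
\]
\end{lem}
\para{Proof:} By \eqref{z1} we may assume $t-s\ge\ve$. Divide $[s,t]$ by points $s_j$ into $n$ equal intervals with length in $[\ve,2\ve]$. Put $\xi_j=Z^h_{s_j,s_{j+1}}$ and $\E_j=\E[\,\cdot\mid\HH_{s_j}]$, with $\E_j=\E_0$ for $j<0$. By \eqref{z1} and \eqref{z3},
\[
\|\E_{j+1-l}\,\xi_j\|_p\le C\ve^h\big(e^{-cl}+(l\ve)^\eta\big),\qquad0\le l\le j+1 .
\]
For an integer $l_0\ge1$, write
\[
Z^h_{s,t}=\sum_{l=0}^{l_0-1}\ \sum_{j=l}^{n-1}(\E_{j+1-l}-\E_{j-l})\xi_j+\sum_{j=0}^{n-1}\E_{j+1-l_0}\,\xi_j .
\]
For fixed $l$ the inner sum consists of martingale differences. Burkholder's inequality gives
\[
\|Z^h_{s,t}\|_p\le C\ve^h\Big(\sqrt n\,\big(1+l_0(l_0\ve)^\eta\big)+1+n\big(e^{-cl_0}+(l_0\ve)^\eta\big)\Big).
\]
Take $l_0=1+\lceil c^{-1}\log(1/\ve)\rceil$. Since $n\le T/\ve$ and $\eta>\frac12$, the right-hand side is at most $C\ve^h\sqrt n$. Finally, $n\le(t-s)/\ve$. \qed

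\para{Step 4: The estimate for $X-\bar X$.}
Apply Lemma \ref{lstab}(b) with $\lambda=1+|x_0|+[B]_\eta+[A]_\eta$. This gives
\begin{equation}\label{main}
\|X-\bar X\|_\var+[X-\bar X-Z]_\eta\le K|Z|_q,\qquad K=\cE(\lambda).
\end{equation}
The random variable $K$ does not depend on $\ve$, and it has all moments by Lemma \ref{ltail}.

Choose $p'\in(p,p_*)$ and $2<q'<\min\{q,p'\}$. In case (iii), read $p_*=\infty$ here and below. The Besov--variation embedding \cite[Appendix A]{FV} states that, for continuous $z$ and $1<q'<p'$,
\[
|z|_{q'}^{p'}\le C\int_0^T\!\!\int_0^T\frac{|z_{s,t}|^{p'}}{|t-s|^{1+p'/q'}}\,ds\,dt .
\]
Since $|z|_q\le|z|_{q'}$ and $q'>2$, Lemma \ref{lZ} gives
\begin{equation}\label{Zvar}
\big\||Z^h|_q\big\|_{p'}\le C\ve^{h-\frac12}.
\end{equation}
Recall that $Z^H=0$ if $\sigma_1$ does not depend on $y$. By \eqref{Zvar} and H\"older's inequality, the right-hand side of \eqref{main} has $L^p$ norm at most $C\ve^\kappa$. This proves (i).

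For (ii), take $\eta>\alpha$. By \eqref{main} it suffices to bound $[Z]_\alpha$. Lemma \ref{lZ} gives $\|Z_{s,t}\|_{p'}\le C\ve^{\kappa'}(t-s)^{\frac12+\kappa-\kappa'}$. For $p'$ close to $p_*$ we have $\alpha<\frac12+\kappa-\kappa'-\frac1{p'}$, and Kolmogorov's criterion gives $\|[Z]_\alpha\|_{p'}\le C\ve^{\kappa'}$. Theorem \ref{thm1} is proved. \qed

\para{Step 5: The limit of $\ve^{-\kappa}Z$.}
Let $h=\kappa+\frac12$, so that $f=g$. By Appendix A, $\Sigma$ is continuous. It is symmetric and nonnegative definite, being a limit of covariance matrices. Put $Z^\circ_t=\int_0^t\Sigma^{1/2}(r,\bar X_r)\,d\hat W_r$, where $\hat W$ is independent of $V$.

\begin{lem}\label{lclt}
For every $\sigma(V)$-measurable continuous process $\Xi$, the pair $(\Xi,\ve^{-\kappa}Z)$ converges in law to $(\Xi,Z^\circ)$ in the uniform topology.
\end{lem}
\para{Proof:} By \eqref{Zvar} we may replace $Z$ by $Z^h$. Fix $p\in(2,\min\{p_*,4\})$. Lemma \ref{lZ} gives tightness, so only the finite-dimensional distributions have to be identified.

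Fix $\vartheta\in(\frac1{2\eta},1)$. Put $n=\lceil\ve^{-\vartheta}\rceil$, $\delta=T/n$ and $t_k=k\delta$. Then $\ve/\delta$ and $\delta^\eta/\sqrt\ve$ tend to zero polynomially fast, and $\ve^{-\kappa}\delta^h\le\delta/\sqrt\ve$ for small $\ve$. Set
\[
\zeta_k=\ve^{-\kappa}Z^h_{t_k,t_{k+1}},\qquad m_k=\E[\zeta_k\mid\HH_{t_k}],\qquad a_k=\ve^{-\kappa}S^{t_k}_{t_k,t_{k+1}} .
\]
Lemma \ref{lZ}, \eqref{z2} and \eqref{z3} give, uniformly in $k$,
\[
\|\zeta_k\|_p\le C\sqrt\delta,\qquad\|\zeta_k-a_k\|_2=o(\delta),\qquad\|\E[m_k\mid\HH_{t_{k-1}}]\|_2=o(\delta).
\]
Summing \eqref{z3} over subintervals of length comparable to $\ve$ also gives
\[
\|m_k\|_2\le C\big(\sqrt\ve+\delta^{1+\eta}/\sqrt\ve\big)=o(\sqrt\delta).
\]
The variables $m_k-\E[m_k\mid\HH_{t_{k-1}}]$, $k\ge1$, are orthogonal. Hence all partial sums of the $m_k$ tend to zero in $L^2$. Up to an error vanishing in $L^2$, $\ve^{-\kappa}Z^h_t$ is therefore the $\{\HH_{t_k}\}$-martingale $\sum_{k<\lfloor t/\delta\rfloor}(\zeta_k-m_k)$.

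We next find its bracket, with all sums taken over $k<\lfloor t/\delta\rfloor$. As $\sum\|m_k\|_2^2\to0$, the bracket equals $\sum\E[\zeta_k\zeta_k^\top\mid\HH_{t_k}]+o(1)$ in $L^1$. The variable $\zeta_k$ is $\F_{t_{k+1}}$-measurable. For $\mathscr K=\HH$ or $\mathscr K=\F$, Burkholder's inequality with exponent $p/2\in(1,2]$ thus gives
\[
\E\Big|\sum\big(\zeta_k\zeta_k^\top-\E[\zeta_k\zeta_k^\top\mid\mathscr K_{t_k}]\big)\Big|^{p/2}\le Cn\delta^{p/2}\to0 .
\]
So we may replace $\HH_{t_k}$ by $\F_{t_k}$ in the bracket, and then $\zeta_k$ by $a_k$. The following claim is proved in Appendix B.

\para{Claim:} Uniformly in $k$, $\ \|\E[a_ka_k^\top\mid\F_{t_k}]-\delta\,\Sigma(t_k,X_{t_k})\|_1=o(\delta)$.

\medskip
By the Claim, Theorem \ref{thm1} and the continuity of $\Sigma$, the bracket converges in probability to $\int_0^t\Sigma(r,\bar X_r)\,dr$. This limit is $\sigma(V)$-measurable. Lyapunov's condition holds as well, since $\sum\E|\zeta_k-m_k|^p\le C\delta^{p/2-1}$.

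Every sequence $\ve\to0$ has a subsequence along which both statements hold under $\PP(\,\cdot\mid V)$, for almost every $V$. Under this measure the array is still a martingale, because $\sigma(V)\subset\HH_0$, and the limiting bracket is deterministic. The martingale central limit theorem \cite[Corollary 3.1]{HH} then gives, conditionally on $V$, convergence of the finite-dimensional distributions to those of $Z^\circ$. The lemma follows. \qed

\para{Step 6: The limit of $\ve^{-\kappa}(X-\bar X)$.}
Put $D=X-\bar X$ and $U^\ve=\ve^{-\kappa}D$. Then $U^\ve_t=\ve^{-\kappa}Z_t+\int_0^tdA^\ve_r\,U^\ve_r$, where
\[
A^\ve_t=\int_0^1\Big(\int_0^t\nabla\bar b_1(r,\bar X_r+uD_r)\,dr+\int_0^t\nabla\bar\sigma_1(r,\bar X_r+uD_r)\,dB_r\Big)du .
\]
Let $A^0$ be the same expression with $D=0$. By Step 4, $\|D\|_\var\to0$ in probability. By \eqref{interp} and dominated convergence, $A^\ve\to A^0$ uniformly in probability, and $[A^\ve]_\eta$ is tight. Lemma \ref{lclt} shows that $(B,A^\ve,\ve^{-\kappa}Z)$ converges in law to $(B,A^0,Z^\circ)$. Also $|\ve^{-\kappa}Z|_q$ is tight, by \eqref{Zvar}.

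Consider the map sending $(a,z)$ to the solution of the linear Young equation $u=z+\int da\,u$. It is continuous for the uniform topology on each closed set $\{[a]_\eta+|z|_q\le R\}$. Indeed, Lemma \ref{lgron} gives uniqueness and uniform bounds on $|u|_q$ and $[u-z]_\eta$, and Young integrals pass to uniform limits under such bounds. Hence $(B,U^\ve)$ converges in law to $(B,U)$, where $U=Z^\circ+\int dA^0\,U$. This is \eqref{limit}.

Theorem \ref{thm1}(i) with some $p>2$ provides the uniform integrability needed for \eqref{exact}. Theorem \ref{thm2} is proved. \qed

\section*{Appendix A: Ergodicity and the Averaged Coefficients}
\setcounter{equation}{0}\setcounter{thm}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thethm}{A.\arabic{thm}}

In this appendix (A4) is not assumed.

\begin{lem}\label{lerg}
Let $y,y'$ solve the fast equation from time $s$ on, with $X^\ve$ replaced by continuous adapted processes $x,x'$. Let $2\le p<p_*$. For suitable $c,C>0$, the following processes are local supermartingales:
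\begin{gather*}
e^{c(t-s)/\ve}|y_t-y'_t|^2-\frac C\ve\int_s^te^{c(v-s)/\ve}|x_v-x'_v|^2\,dv,\\
e^{c(t-s)/\ve}|y_t|^p-\frac C\ve\int_s^te^{c(v-s)/\ve}(1+|x_v|^p)\,dv .
\end{gather*}
\end{lem}
\para{Proof:} By It\^o's formula, (A2), (A3) and Young's inequality, the drift of $|y-y'|^2$ is at most $\ve^{-1}(-\frac{\beta_1}2|y-y'|^2+C|x-x'|^2)$. The drift of $|y|^p$ is at most $\frac p{2\ve}|y|^{p-2}$ times the left-hand side of \eqref{pstar}. It is therefore at most $\ve^{-1}(-c|y|^p+C(1+|x|^p))$. \qed

\medskip
Let $\sY^{x,y}$ be the solution of \eqref{frozen} started at $y$. Taking $\ve=1$ in the lemma gives
\begin{equation}\label{contr}
\begin{aligned}
\|\sY^{x,y}_t-\sY^{x',y'}_t\|_2&\le e^{-ct}|y-y'|+C|x-x'|,\\
\|\sY^{x,y}_t\|_2&\le e^{-ct}|y|+C(1+|x|).
\end{aligned}
\end{equation}
So the frozen semigroup is a strict contraction for the quadratic Wasserstein distance $\mathcal W_2$. It has a unique invariant probability measure $\mu^x$, with $\int|y|^2\mu^x(dy)\le C(1+|x|^2)$ and $\mathcal W_2(\mu^x,\mu^{x'})\le C|x-x'|$. For Lipschitz $f(x,y)$ it follows that
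\begin{equation}\label{mix}
|\E f(x,\sY^{x,y}_t)-\bar f(x)|\le C\operatorname{Lip}(f)\,e^{-ct}(1+|x|+|y|),\qquad\operatorname{Lip}(\bar f)\le C\operatorname{Lip}(f).
\end{equation}
By the Markov property, the expectation in \eqref{Sigma} is bounded by $C(1+|x|^2)e^{-c|u|}$. By \eqref{contr} it is continuous in $(t,x)$. Hence $\Sigma$ is well defined and continuous.

\begin{lem}\label{lreg}
The function $\bar b_1$ is Lipschitz in $x$ and $\beta$-H\"older in $t$. Under {\rm (A4)}, $\bar\sigma_1$ satisfies {\rm (A1)} with a larger $L$. Condition {\rm (A4)} holds if $\sigma_1$ does not depend on $y$, or if $b_2,\sigma_2$ do not depend on $x$, or if $b_2,\sigma_2$ have $\gamma$-H\"older gradients.
\end{lem}
\para{Proof:} The first two statements follow from \eqref{mix}. For the time regularity of $\nabla\bar\sigma_1$, apply it to $\sigma_1(t,\cdot)-\sigma_1(s,\cdot)$, whose Lipschitz constant is at most $L|t-s|^\beta$. The first two sufficient conditions for (A4) are immediate.

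Suppose now that $b_2,\sigma_2$ have $\gamma$-H\"older gradients. Standard estimates for stochastic flows \cite{Ku} show that $\sY=\sY^{x,y}_1$ is differentiable in $(x,y)$, with derivatives that are bounded and $\gamma$-H\"older as $L^2$-valued functions. By \eqref{contr}, $\|\partial_y\sY\,v\|_2\le k|v|$ for every vector $v$, where $k=e^{-c}<1$.

Let $f_0$ be a component of $\sigma_1(t,\cdot)$, and put $f_{n+1}(x,y)=\E f_n(x,\sY^{x,y}_1)$. Then
\[
\nabla_yf_{n+1}=\E[\nabla_yf_n(x,\sY)\,\partial_y\sY],\qquad\nabla_xf_{n+1}=\E[\nabla_xf_n(x,\sY)+\nabla_yf_n(x,\sY)\,\partial_x\sY].
\]
Let $u_1=\sup|\nabla_yf_n|$. Let $u_2,u_3$ be the $\gamma$-H\"older constants of $\nabla_yf_n$ in $y$ and in $x$, and let $u_4,u_5$ be those of $\nabla_xf_n$. Use primes for the same quantities at step $n+1$. The Cauchy--Schwarz inequality and \eqref{contr} give
\begin{gather*}
u_1'\le ku_1,\qquad u_2'\le k^{1+\gamma}u_2+Cu_1,\qquad u_3'\le ku_3+C(u_1+u_2),\\
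u_4'\le k^\gamma u_4+C(u_1+u_2),\qquad u_5'\le u_5+C(u_1+u_2+u_3+u_4).
\end{gather*}
Thus $u_1,\dots,u_4$ decay exponentially in $n$, and $u_5$ stays bounded. The functions $f_n(\cdot,0)$ are uniformly Lipschitz and converge to $\bar f_0$. By the Arzel\`a--Ascoli theorem, $\bar f_0$ has a $\gamma$-H\"older gradient, with a constant independent of $t$. \qed

\medskip
The same argument shows that the differentiability of $\bar b_1$ required in Theorem \ref{thm2} holds when $b_1,b_2,\sigma_2$ have H\"older gradients in $(x,y)$.

\section*{Appendix B: Proof of the Claim in Lemma \ref{lclt}}

Put $s=t_k$ and $v_r=g(r,X_s,Y^s_r)$. Let $\varrho=1+|X_s|+|Y_s|$, which is bounded in $L^p$ for some $p>2$. For $r,r'\in[s,s+\delta]$ let $\Psi(r,r')=\E[v_r\otimes v_{r'}\mid\F_s]$. By the Markov property and \eqref{mix},
\[
|\Psi(r,r')|\le C\varrho^2e^{-c|r-r'|/\ve}.
\]
Let $\Psi^\circ(u)=\E[g(s,x,\sY^x_0)\otimes g(s,x,\sY^x_u)]$, evaluated at $x=X_s$. It satisfies $|\Psi^\circ(u)|\le C\varrho^2e^{-c|u|}$.

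Couple $Y^s$ with a stationary solution driven by the same noise. By \eqref{contr} and the time regularity of $g$, the difference $\Psi(r,r')-\Psi^\circ(\frac{r'-r}\ve)$ is bounded by $C\varrho^2(e^{-c(r\wedge r'-s)/\ve}+\delta^\beta)$. Taking the geometric mean of the two bounds gives, with a smaller $c$,
\[
\Big|\Psi(r,r')-\Psi^\circ\Big(\frac{r'-r}\ve\Big)\Big|\le C\varrho^2e^{-c|r-r'|/\ve}\big(e^{-c(r\wedge r'-s)/\ve}+\delta^{\beta/2}\big).
\]
All double integrals below are over $[s,s+\delta]^2$. The substitution $r'-r=\ve u$ now shows that
\[
Q:=\ve^{1-2h}\,h(2h-1)\iint\E[v_rv_{r'}^\top\mid\F_s]\,|r-r'|^{2h-2}\,dr\,dr'
\]
satisfies
\[
|Q-\delta\,\Sigma(s,X_s)|\le C\varrho^2(\ve+\delta^{1+\beta/2}).
\]
The right-hand side is $o(\delta)$ in $L^1$. If $h=1$, then $Q=\E[a_ka_k^\top\mid\F_s]$ and the Claim is proved.

If $h=H$, condition first on $\G_s$ and use \eqref{split}. The covariance of $\tilde B^s$ is that of $B$ minus that of $\int\phi^s$. Therefore
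\[
\E[a_ka_k^\top\mid\F_s]-Q=\ve^{1-2H}\iint\E\big[v_r\,\Phi(r,r')\,v_{r'}^\top\mid\F_s\big]\,dr\,dr',
\]
where $\Phi(r,r')=\phi^s_r(\phi^s_{r'})^\top-\E[\phi^s_r(\phi^s_{r'})^\top]$ is $\F_s$-measurable. By the bound on $\Psi$, \eqref{phi} and H\"older's inequality, the $L^1$ norm of this difference is at most
\[
C\ve^{1-2H}\iint e^{-c|r-r'|/\ve}(r-s)^{H-1}(r'-s)^{H-1}\,dr\,dr'\le C\ve^{2-2H}\delta^{2H-1}.
\]
The last expression equals $C\delta(\ve/\delta)^{2-2H}=o(\delta)$. \qed

\end{document}
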